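\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\ETR}{\mathsf{ETR}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\CA}{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand{\CC}{\Sigma^1_1\text{-}\mathsf{CC}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Bef}{\mathsf{Before}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}

\title{Incompleteness and minimum models of class theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

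\begin{document}

\begin{abstract}
G\"odel--Bernays class theory $\GB$ has a minimum transitive model, whereas Kelley--Morse class theory does not. Williams asked what happens for the intermediate theory $\GB+\ETR$ of elementary transfinite recursion. We prove that neither this theory nor any recursively enumerable extension of it has a minimum transitive model. The proof derives well-foundedness from incompleteness: if a countable model of set theory determines the iterated truth predicate along one of its class well-orders, then that order really is well-founded. We also characterize the countable models that have a minimum expansion to $\GB+\ETR$, and we compute the intersection of all transitive models of this theory. Finally, we show that Kelley--Morse class theory does not even have a minimal transitive model.
\end{abstract}

\maketitle

\section{Introduction}

A familiar theorem of Shepherdson and Cohen says that if $\ZF$ has a transitive model, then it has one that is contained in all the others. For theories of sets and classes the situation depends on how many classes are postulated. The definable classes of the Shepherdson--Cohen model form a minimum transitive model of G\"odel--Bernays class theory $\GB$. By contrast, Williams \cite{Wil} proved that Kelley--Morse class theory $\KM$ has no minimum transitive model.

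\begin{definition}
We write models of a class theory $T$ as pairs $(M,\X)$ with $\X\subseteq\mathcal P(M)$, and we call $\X$ a \emph{$T$-realization} of $M$. The model is \emph{transitive} if $M$ is a transitive set with the true membership relation. Transitive models are ordered by inclusion in both coordinates, and realizations of a fixed $M$ are ordered by inclusion. A least element is called \emph{minimum}, and an element with nothing properly below it is called \emph{minimal}.
\end{definition}

Between $\GB$ and $\KM$ lies the principle $\ETR$ of elementary transfinite recursion, the counterpart for classes of arithmetical transfinite recursion. In the presence of global choice it is equivalent to the existence of iterated truth predicates and to the determinacy of clopen class games \cite{Fuj,GH}. Williams \cite{Wil,WilT} showed that minimum transitive models are already lost with $\Pi^1_1$ comprehension, and that they persist when recursions are restricted to length $\mathrm{Ord}$. Williams also showed that $\GB+\ETR$ has a minimum $\beta$-model, where a \emph{$\beta$-model} is a model that is correct about which of its classes are well-orders. (The positive results assume that models of the relevant kind exist.) The main question left open in \cite{Wil} is whether $\GB+\ETR$ has a minimum transitive model. Our first theorem answers it.

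\begin{theorem}\label{main}
No recursively enumerable extension of $\GB+\ETR$ has a minimum transitive model. In particular, $\GB+\ETR$ has none, with or without global choice.
\end{theorem}

We obtain this from a result about the realizations of a fixed model of set theory, which need not be transitive or even $\omega$-standard.

\begin{theorem}\label{beta}
Let $M$ be a countable model of $\ZF$.
\begin{enumerate}
\item If $T$ is a recursively enumerable extension of $\GB+\ETR$ and $\X$ is a minimum $T$-realization of $M$, then $(M,\X)$ is a $\beta$-model.
\item $M$ has a minimum $(\GB+\ETR)$-realization if and only if it can be expanded to a $\beta$-model of $\GB+\ETR$.
\end{enumerate}
\end{theorem}

What lies at the bottom of the transitive models of $\GB+\ETR$, if not a minimum? Recall that the hyperelementary subsets of a structure are the analogues of the hyperarithmetical sets of numbers; see \S\ref{inductive}.

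\begin{theorem}\label{bottom}
Suppose that $\GB+\ETR$ has a transitive model, and let $\lambda$ be the least height of such a model.
\begin{enumerate}
\item $\GB+\ETR$ has continuum many minimal transitive models. All of them have $L_\lambda$ as their universe of sets.
\item The intersection of all transitive models of $\GB+\ETR$ consists of $L_\lambda$ and its hyperelementary subsets.
\end{enumerate}
\end{theorem}

Thus ``minimum'' cannot be replaced by ``minimal'' in Theorem \ref{main}. For stronger theories it can, and this strengthens Williams's theorem on $\KM$. Below, $\CC$ is a scheme of class choice.

\begin{theorem}\label{km}
$\KM$ has no minimal transitive model. Neither does any recursively enumerable extension of $\GBC+\CA+\CC$.
\end{theorem}

We cast the proof of Theorem \ref{beta} as an incompleteness argument, in the spirit of Pakhomov and Walsh \cite{PW}, who use incompleteness to prove that $\Pi^1_1$ sound extensions of $\mathsf{ACA}_0$ are well-founded under $\Pi^1_1$ reflection. Their method goes back to H.~Friedman's proof \cite{Fr76} of a theorem of Steel \cite{St}; for later developments see \cite{LW,SY}. The tail of a descending sequence is again a descending sequence, and the first term is strong enough to reason about the second. A descending sequence therefore gives a theory too much information about itself. In \cite{PW} that information is the theory's consistency. In our setting it is the set of the theory's infinitary refutations, and we use Rosser's argument \cite{Ros} in place of the second incompleteness theorem. The theory must then leave a statement about an iterated truth predicate undecided, which is impossible if there is a minimum realization.

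Our results should also be compared with second-order arithmetic. There the $\omega$-models of $\mathsf{ATR}_0$ intersect in the hyperarithmetical sets, and by work of Friedman \cite{Fr73} and Quinsey \cite{Qu} no recursively enumerable extension of $\mathsf{ATR}_0$ has a minimal $\omega$-model; see \cite[\S VIII.6]{Sim}. These results do not simply transfer, because being a class well-order is a first-order property. Indeed, Theorem \ref{bottom}(1) shows that the direct analogue of Quinsey's theorem is false. For $\omega$-nonstandard models, non-uniqueness of truth predicates goes back to Krajewski \cite{Kra}. Over a transitive model the ordinary truth predicate is unique, so one has to find a different ill-founded order along which to iterate it.

The paper is organized as follows. In \S\ref{defs} we fix our conventions and set up an infinitary proof system. In \S\ref{wf} we prove the incompleteness theorem. In \S\ref{minimum} we deduce Theorems \ref{main}, \ref{beta} and \ref{bottom}. In \S\ref{minimal} we prove Theorem \ref{km}.

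\section{Definitions and notation}\label{defs}

In this section we collect the standard material that we need. Our meta-theory is $\mathsf{ZFC}$, and all models are sets. We abbreviate ``recursively enumerable'' by ``r.e.''

\subsection{Class theories}

The language has set variables and class variables, with atomic formulas $x\in y$, $x=y$ and $x\in X$. Equality of classes is defined as coextension. A formula is \emph{elementary} if it has no class quantifiers. The \emph{sections} of a class $A$ are the classes $(A)_e=\{x\mid (e,x)\in A\}$.

$\GB$ consists of $\ZF$, with separation and replacement for all elementary formulas, together with class comprehension for elementary formulas. All schemes allow parameters of both sorts. $\GBC$ adds global choice, $\CA$ is comprehension for $\Pi^1_1$ formulas, and $\KM$ is $\GBC$ with comprehension for all formulas. The \emph{class choice} scheme is
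\[
\forall x\,\exists Y\,\varphi(x,Y)\to\exists Z\,\forall x\,\varphi(x,(Z)_x),
\]
and $\CC$ is its restriction to $\Sigma^1_1$ formulas.

A \emph{class well-order} is a (reflexive) class linear order $\Gamma$ in which every nonempty subset of the domain has a least element. By reflection, $\GB$ proves that every nonempty subclass then has a least element too. The definition is elementary, so all realizations of $M$ that contain $\Gamma$ agree on whether it is a class well-order. We call $\Gamma$ \emph{ill-founded} if it has an infinite descending sequence in the real world. Thus a $\beta$-model is a model with no ill-founded class well-order.

For $S\subseteq\dom\Gamma\times V$ put $S\res a=\{(b,x)\in S\mid b<_\Gamma a\}$. The scheme $\ETR$ says that for every class well-order $\Gamma$ and every elementary $\varphi$ there is such an $S$ with
\[
(S)_a=\{x\mid\varphi(x,a,S\res a)\}\quad\text{for all }a\in\dom\Gamma.
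\]
Provably in $\GB$ there is at most one solution, since two solutions would have a least point of disagreement. Some authors include choice for sets in $\GB$, or state $\ETR$ for all well-founded relations. These variants are r.e.\ extensions of our theory, so Theorem \ref{main} covers them.

\subsection{Truth hierarchies}

Let $\theta(\Gamma,H)$ be the elementary formula which says that $H\subseteq\dom\Gamma\times V$ and that each $H_a:=(H)_a$ obeys Tarski's clauses for a satisfaction class of $(V,\in,\Gamma,H\res a)$. We record the fact that $\varphi(x,\vec y)$ holds by the pair $((\varphi,\vec y),x)$.

If $\Gamma$ is a class well-order, then $\GB+\ETR$ proves that exactly one $H$ satisfies $\theta(\Gamma,H)$. It is obtained by recursion on $a$ and, within each level, on formulas \cite{Fuj,GH}. We call it the \emph{truth hierarchy} along $\Gamma$. Apart from existence and uniqueness within each realization, we use only the following consequence of Tarski's clauses for standard formulas:
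\begin{equation}\label{sections}
\parbox{0.82\textwidth}{every subset of $M$ that is definable with parameters in $(M,\in,\Gamma,H\res a)$ is a section of $H_a$.}
\end{equation}

\subsection{Inductive definitions}\label{inductive}

Fix $M\models\ZF$ and $\Gamma\subseteq M$. An \emph{operator} is a map $\Phi(X)=\{x\mid\varphi(x,X)\}$ on $\mathcal P(M)$, where $\varphi$ is a first-order formula over $(M,\in,\Gamma)$, possibly with parameters, in which the extra predicate $X$ occurs only positively. Its \emph{stages} are
\[
R_\alpha=\Phi(R_{<\alpha}),\qquad\text{where }R_{<\alpha}=\bigcup_{\gamma<\alpha}R_\gamma .
\]
Here $\alpha$ ranges over the true ordinals. The union $R$ of the stages is the least fixed point of $\Phi$. We let $|x|$ be the least $\alpha$ with $x\in R_\alpha$, and we put $|x|=\infty$ if $x\notin R$.

A subset of $M$ is \emph{inductive} if it is the preimage of such a fixed point under a definable function. It is \emph{hyperelementary} if both it and its complement are inductive. Since $M$ has a pairing function, these agree with the definitions in \cite{Mos}.

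\subsection{$M$-logic}\label{mlogic}

Now suppose that $M$ is countable, and let $T$ be an r.e.\ class theory with a primitive recursive list of axioms $\tau_0,\tau_1,\ldots$. We add a constant for each element of $M$ and class constants $C_0,C_1,\ldots$. All sentences are put in negation normal form.

A \emph{position} is a finite sequence $p=(\sigma_1,\ldots,\sigma_n)$ of sentences such that the class constants of $\sigma_i$ are among $C_0,\ldots,C_i$. The \emph{challenges} to $p$ are listed below. An \emph{answer} to a challenge is a position $p\cat\sigma$ with $\sigma$ as indicated.
\begin{center}
\begin{tabular}{ll}
Challenge & $\sigma$\\ \hline
a number $i\le n$ & $\tau_i$\\
a conjunction in $p$ and one of its conjuncts & that conjunct\\
a disjunction in $p$ & either disjunct\\
$\forall x\,\varphi(x)$ in $p$ and some $m\in M$ & $\varphi(m)$\\
$\exists x\,\varphi(x)$ in $p$ & $\varphi(m)$ for any $m\in M$\\
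$\forall X\,\varphi(X)$ in $p$ and some $k\le n$ & $\varphi(C_k)$\\
$\exists X\,\varphi(X)$ in $p$ & $\varphi(C_{n+1})$
\end{tabular}
\end{center}

A \emph{run} is an infinite sequence of positions, each properly extending the previous one, in which every challenge that arises is answered at some later step. There are only countably many challenges, and a challenge to $p$ remains a challenge to every extension of $p$. So we can build a run by going through a list in which every challenge occurs infinitely often, using the challenge $0$ whenever the listed one does not apply. Induction on sentences gives the following.

\begin{lemma}\label{hintikka}
Suppose that all literals in a run are true when each $C_k$ is interpreted by $Y_k\subseteq M$. Then all sentences in the run are true in $(M,\{Y_k\mid k\in\omega\})$. In particular, this structure is a model of $T$.
\end{lemma}

A position is \emph{satisfiable} if its sentences are true in some $T$-realization of $M$ that contains $\Gamma$, under some interpretation of the class constants with $C_0=\Gamma$. It \emph{clashes} if it contains a literal together with its negation, or a literal in the language of $(M,\in,C_0)$ that is false in $(M,\in,\Gamma)$.

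We code positions and challenges by elements of $M$ in the usual way. The notions of clash, challenge and answer then have natural definitions in $(M,\in,\Gamma)$. Applied to a genuine position, these definitions give exactly the genuine clashes, challenges and answers. This is so even when $M$ is $\omega$-nonstandard, because of the bounds $i,k\le n$. Their behavior on other elements of $M$ will not matter. Using these definitions, let
\[
\Phi_T(X)=\{p\mid p\text{ clashes, or some challenge to $p$ has all its answers in }X\}.
\]
A position is \emph{refutable} if it belongs to the least fixed point of the operator $\Phi_T$. The next lemma is a form of the Henkin--Orey completeness theorem.

\begin{lemma}\label{complete}
A position is satisfiable if and only if it is not refutable.
\end{lemma}

\begin{proof}
A satisfiable position does not clash, and every challenge to it has a satisfiable answer. By induction on $\alpha$, no satisfiable position lies in $R_\alpha$.

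Conversely, a position that is not refutable does not clash, and every challenge to it has an answer that is not refutable. So it begins a run without clashes. Put $Y_0=\Gamma$, and for $k>0$ let $Y_k$ be the set of $m$ such that the sentence $m\in C_k$ occurs in the run. All literals in the run are then true, and Lemma \ref{hintikka} applies.
\end{proof}

\section{Well-foundedness and incompleteness}\label{wf}

In this section we show that a class well-order must be well-founded if all realizations agree on its truth hierarchy. More precisely, we prove the following.

\begin{theorem}\label{many}
Let $T$ be an r.e.\ extension of $\GB+\ETR$ and let $M$ be countable. Suppose that $\Gamma$ is an ill-founded class well-order in some $T$-realization of $M$. Then there are continuum many $T$-realizations of $M$ that contain $\Gamma$ and have pairwise distinct truth hierarchies along $\Gamma$.
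\end{theorem}

We fix such $T$, $M$ and $\Gamma$ for the whole section.

\subsection{Descending sequences}

To run Rosser's argument we need a formula that compares refutations. Refutations have transfinite height, so it is not obvious that a realization contains them. We will see that a descending sequence forces it to do so.

Let $\Phi$ be any operator, with $R_\alpha$, $R$ and $|x|$ as in \S\ref{inductive}.

\begin{definition}
A \emph{stage relation} is a total preorder $\preceq$ on a subset $F$ of $M$, called its \emph{field}, such that
\[
\{z\mid z\preceq y\}=\Phi(\{z\mid z\prec y\})\quad\text{for all }y\in F.
\]
\end{definition}

This is a first-order property of $\preceq$ over $(M,\in,\Gamma)$, and it does not require well-foundedness. For each $w\in R$, the set
\[
D_w=\{(x,y)\mid |x|\le|y|\le|w|\}
\]
is a stage relation. The next lemma is a variant of stage comparison \cite{Mos}.

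\begin{lemma}\label{compare}
Let $\preceq$ be a stage relation with field $F$, and let $x\in R$ and $y\in F$.
\begin{enumerate}
\item If $|x|\le|y|$, then $x\preceq y$.
\item If $y\preceq x$, then $|y|\le|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims, for all $y$, by induction on $\alpha=|x|$.

Suppose that $\alpha\le|y|$. If $|z|<\alpha$, then the induction hypothesis gives $z\preceq y$ and $y\not\preceq z$. Hence $R_{<\alpha}\subseteq\{z\mid z\prec y\}$. By monotonicity, $x\in\Phi(\{z\mid z\prec y\})$, that is, $x\preceq y$.

Now suppose that $y\preceq x$, so that $x\in F$. Every $z\prec x$ has $|z|<\alpha$, since otherwise (1) would give $x\preceq z$. Hence $y\in\Phi(\{z\mid z\prec x\})\subseteq\Phi(R_{<\alpha})=R_\alpha$.
\end{proof}

The following lemma is the only place in this section where we use a descending sequence. It is modeled on the fact that the terms of a descending sequence of Turing jumps compute all hyperarithmetical sets; compare \cite{EP}. Note that the sequence is not assumed to be a class of the model.

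\begin{lemma}\label{tail}
Let $H$ be the truth hierarchy along $\Gamma$ in some $T$-realization of $M$. If $a_0>_\Gamma a_1>_\Gamma\cdots$ is an infinite descending sequence and $w\in R$, then $D_w$ is a section of $H_{a_0}$.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha=|w|$, for all descending sequences at once. Let $E$ be the union of all stage relations that are sections of $H_{a_1}$ and do not have $w$ in their field. We claim that
\[
E=\{(x,y)\mid |x|\le|y|<\alpha\}.
\]
If a stage relation omits $w$, then its field is contained in $R_{<\alpha}$ by Lemma \ref{compare}(1). By Lemma \ref{compare}(2) the relation is then contained in the right-hand side. For the other inclusion, let $|y|<\alpha$. The tail $a_1>_\Gamma a_2>_\Gamma\cdots$ is also a descending sequence, so $D_y$ is a section of $H_{a_1}$ by the induction hypothesis. It omits $w$, whence $D_y\subseteq E$. This proves the claim.

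The field of $E$ is $F=R_{<\alpha}$, and
\[
D_w=E\cup\big(\Phi(F)\times(\Phi(F)\setminus F)\big).
\]
Quantification over sections of $H_{a_1}$ is first-order over $(M,\in,\Gamma,H\res a_0)$. So $E$ and $D_w$ are definable with parameters in that structure, and \eqref{sections} finishes the proof.
\end{proof}

Let $\Bef_\Phi(u,v,H)$ be the elementary formula which says that some section of some $H_a$ is a stage relation whose field contains $u$ but not $v$.

\begin{corollary}\label{before}
Let $H$ be the truth hierarchy along $\Gamma$ in some $T$-realization of $M$.
\begin{enumerate}
\item If $u\in R$ and $v\notin R$, then $\Bef_\Phi(u,v,H)$ is true.
\item If $u\notin R$ and $v\in R$, then $\Bef_\Phi(u,v,H)$ is false.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $D_u$ is a witness, by Lemma \ref{tail} and the ill-foundedness of $\Gamma$. In the second case $|v|\le|u|$. So by Lemma \ref{compare}(1), every stage relation with $u$ in its field also has $v$ in its field.
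\end{proof}

\subsection{A Rosser sentence}

We now apply Corollary \ref{before} to the operator $\Phi_T$. For a position $p$ and an elementary formula $\rho(X)$, which may mention $C_0$ and constants from $M$, put
\[
p^{\rho}=p\cat\exists X\big(\theta(C_0,X)\wedge\rho(X)\big).
\]

\begin{lemma}\label{rosser}
For every satisfiable position $p$ there is such a formula $\rho$ for which both $p^\rho$ and $p^{\neg\rho}$ are satisfiable.
\end{lemma}

\begin{proof}
The codes of $p^\rho$ and $p^{\neg\rho}$ are obtained from those of $p$ and $\rho$ by syntactic operations that are definable in $M$. So the diagonal lemma, applied with the code of $p$ as a parameter, gives $\rho$ such that for all $H\subseteq M$,
\[
(M,\in,\Gamma,H)\models\rho(H)\leftrightarrow\Bef_{\Phi_T}(p^\rho,p^{\neg\rho},H).
\]
Informally, $\rho$ says that it is refuted before its negation is.

Every $T$-realization containing $\Gamma$ has a truth hierarchy along $\Gamma$. Since $p$ is satisfiable, at least one of $p^\rho$ and $p^{\neg\rho}$ is therefore satisfiable. Suppose that exactly one is. By Lemma \ref{complete}, that one lies outside $R$ and the other lies in $R$.

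If $p^{\neg\rho}$ is the satisfiable one, let $H$ be the truth hierarchy of a realization satisfying it. Then $\rho(H)$ is false, but Corollary \ref{before}(1) says that it is true. If $p^\rho$ is the satisfiable one, let $H$ be the truth hierarchy of a realization satisfying it. Then $\rho(H)$ is true, but Corollary \ref{before}(2) says that it is false. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The empty position is satisfiable by hypothesis. Starting from it, we build a binary tree of satisfiable positions. At each node we first pass to a satisfiable answer to the next challenge on our list. We then split the resulting position $p$ into $p^\rho$ and $p^{\neg\rho}$ by Lemma \ref{rosser}.

Each branch is a run without clashes. As in the proof of Lemma \ref{complete}, it yields a $T$-realization that contains $\Gamma$ and satisfies all sentences on the branch. The truth hierarchies obtained from two different branches disagree about the formula $\rho$ at which the branches split. Hence they are distinct.
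\end{proof}

\subsection{The classes common to all realizations}

The same tools tell us which classes cannot be avoided. The second half of the following proof is the omitting argument of Gandy, Kreisel and Tait \cite{GKT}.

\begin{theorem}\label{core}
A set $A\subseteq M$ belongs to every $T$-realization of $M$ containing $\Gamma$ if and only if $A$ is hyperelementary over $(M,\in,\Gamma)$.
\end{theorem}

\begin{proof}
Suppose that $A$ is hyperelementary. By running the inductions for $A$ and $M\setminus A$ on two disjoint copies of $M$, we obtain one operator $\Phi$ and definable functions $f,g$ with $A=f^{-1}(R)$ and $M\setminus A=g^{-1}(R)$. If $H$ is the truth hierarchy of any $T$-realization containing $\Gamma$, then Corollary \ref{before} gives
\[
A=\{m\mid\Bef_\Phi(f(m),g(m),H)\}.
\]
So $A$ belongs to that realization by elementary comprehension.

Suppose that $A$ is not hyperelementary. Let $p$ be a satisfiable position of length at least $k$. We claim that either $p\cat(m\notin C_k)$ is satisfiable for some $m\in A$, or $p\cat(m\in C_k)$ is satisfiable for some $m\notin A$. For each $m$ at least one of these two positions is satisfiable. So if the claim failed, we would have
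\[
m\in A\iff p\cat(m\notin C_k)\text{ is refutable},\qquad
m\notin A\iff p\cat(m\in C_k)\text{ is refutable},
\]
and $A$ would be hyperelementary. Now build a run of satisfiable positions, using the claim once for each $k$. In the resulting realization no $C_k$ is interpreted by $A$.
\end{proof}

\section{Minimum models and elementary transfinite recursion}\label{minimum}

In this section we first treat the realizations of a fixed model. We then show that transitive models of least height always have an ill-founded class well-order, so that the results of \S\ref{wf} apply to them.

\subsection{Minimum realizations}

The following observation is the reason that $\GB+\ETR$ has a minimum $\beta$-model; compare \cite{Wil}.

\begin{lemma}\label{intersect}
Let $\mathfrak F$ be a nonempty family of $(\GB+\ETR)$-realizations of $M$. Suppose that some member of $\mathfrak F$ is a $\beta$-model, or that some member contains all the others. Then $\bigcap\mathfrak F$ is a $(\GB+\ETR)$-realization of $M$.
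\end{lemma}

\begin{proof}
The intersection is closed under elementary definitions and inherits separation and replacement, so it satisfies $\GB$. Consider an elementary recursion whose well-order $\Gamma$ and parameters lie in the intersection. It has a solution in each member of $\mathfrak F$, and it suffices to see that these solutions coincide. In the first case $\Gamma$ is well-founded, so they coincide by external induction. In the second case they all belong to one model of $\GB$, in which solutions are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
Let $\X$ be a minimum $T$-realization, let $\Gamma\in\X$ be a class well-order, and let $H\in\X$ be its truth hierarchy. Every $T$-realization of $M$ contains $H$. Since $\theta$ is elementary, $H$ is the truth hierarchy along $\Gamma$ in all of them. By Theorem \ref{many}, $\Gamma$ is not ill-founded. This proves (1), and with it the forward direction of (2). For the converse, apply Lemma \ref{intersect} to the family of all $(\GB+\ETR)$-realizations of $M$.
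\end{proof}

\subsection{Transitive models of least height}

A transitive model of least height believes that there are no transitive models of its theory. We use a Shoenfield tree to turn this false belief into a mistake about well-foundedness.

\begin{lemma}\label{tree}
Let $T$ be an r.e.\ extension of $\GB$. Let $(M,\X)$ be a transitive model of $T$ such that no transitive model of $T$ is an element of $M$.
\begin{enumerate}
\item The height of $M$ is the least height of a transitive model of $T$, and it is countable.
\item $M$ has an ill-founded class well-order that is definable in $(M,\in)$ without parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ be $T$ together with Henkin axioms for new constants of both sorts. List the sentences of this language as $\sigma_0,\sigma_1,\ldots$ and its set constants as $c_0,c_1,\ldots$, in a recursive way. Write $\sigma^1$ for $\sigma$ and $\sigma^0$ for $\neg\sigma$. Let $S$ be the tree of all finite sequences $((\xi_i,\varepsilon_i))_{i<n}$ from $\mathrm{Ord}\times 2$ such that:
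\begin{itemize}
\item no proof with code below $n$ derives a contradiction from the first $n$ axioms of $T'$ and the sentences $\sigma_i^{\varepsilon_i}$, $i<n$;
\item if $i,j,k<n$, the sentence $\sigma_k$ is $c_i\in c_j$, and $\varepsilon_k=1$, then $\xi_i<\xi_j$.
\end{itemize}
Let $S_\gamma$ be the subtree in which all $\xi_i$ are below $\gamma$. These definitions are absolute for transitive models of $\ZF$.

If $T$ has a transitive model of height $\gamma$, then $S_\gamma$ has an infinite branch. Indeed, expand the model to a model of $T'$, let $\varepsilon_i$ be the truth value of $\sigma_i$, and let $\xi_i$ be the rank of $c_i$.

On the other hand, no infinite branch of $S$ belongs to $M$. A branch determines a complete consistent Henkin extension of $T$, and the ordinals $\xi_i$ show that the sets of its term model are well-founded. If the branch were in $M$, we could take the Mostowski collapse inside $M$ and replace each class by its extension. This would give a transitive model of $T$ that is an element of $M$.

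Let $\delta$ be the height of $M$. If $T$ had a transitive model of height $\gamma<\delta$, then $S_\gamma\in M$ would have a branch. By absoluteness of well-foundedness for sets it would have a branch in $M$, which is impossible. So $\delta$ is the least height. It is countable by the L\"owenheim--Skolem theorem and the Mostowski collapse.

Let $\Gamma$ be the Kleene--Brouwer order on $S^M=S_\delta$, where $\mathrm{Ord}\times2$ is ordered lexicographically. Since $(M,\X)$ is itself a transitive model of $T$, the tree $S_\delta$ has a branch, so $\Gamma$ is ill-founded. Suppose that some nonempty subset of $S_\delta$ in $M$ had no $\Gamma$-least element. This set is well-orderable in $M$, so $M$ would contain a $\Gamma$-descending sequence, and hence a branch of $S$. Therefore $\Gamma$ is a class well-order of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(M,\X)$ is a minimum transitive model of an r.e.\ theory $T\supseteq\GB+\ETR$. Since $T$ has a countable transitive model, $M$ is countable. No transitive model $(N,\Y)$ of $T$ is an element of $M$, because $M\subseteq N$. So by Lemma \ref{tree}, $(M,\X)$ is not a $\beta$-model. But $\X$ is a minimum $T$-realization of $M$, which contradicts Theorem \ref{beta}(1).
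\end{proof}

\begin{remark}
This proof uses $\ETR$ only to obtain the truth hierarchy along the order from Lemma \ref{tree}. So Theorem \ref{main} holds for every r.e.\ extension of $\GB$ that provides truth hierarchies along all class well-orders that are definable in $(V,\in)$ without parameters.
\end{remark}

\subsection{The bottom of the transitive models}

Before proving Theorem \ref{bottom} we check that $\ETR$ passes to the constructible universe; compare \cite{WilT}.

\begin{lemma}\label{inner}
If $(M,\X)$ is a transitive model of $\GB+\ETR$ of height $\delta$, then $L_\delta$ has a $(\GB+\ETR)$-realization $\Y\subseteq\X$.
\end{lemma}

\begin{proof}
Let $\Y$ consist of those $A\in\X$ such that $A\subseteq L_\delta$ and $A\cap L_\gamma\in L_\delta$ for all $\gamma<\delta$. Given $\vec A\in\X$, reflection in $(M,\X)$ shows that any formula is absolute between $(L_\delta,\in,\vec A)$ and $(L_\gamma,\in,\vec A\cap L_\gamma)$ for unboundedly many limit $\gamma<\delta$. It follows that $\Y$ is closed under elementary definitions over $L_\delta$. Separation then holds by the definition of $\Y$, and replacement is inherited from $(M,\X)$. So $(L_\delta,\Y)\models\GB$.

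Consider an elementary recursion in $(L_\delta,\Y)$ along a class well-order $\Gamma$, with class parameters $\vec A$. For limit $\gamma<\delta$, the order $\Gamma\cap L_\gamma$ is a well-order in $L_\delta$, and hence a true well-order. So $\Gamma$ is a class well-order of $M$, and the recursion relativized to $L_\delta$ has a solution $S\in\X$. By reflection, for unboundedly many limit $\gamma$ the set $S\cap L_\gamma$ solves the same recursion over $(L_\gamma,\in,\Gamma\cap L_\gamma,\vec A\cap L_\gamma)$. That structure belongs to $L_\delta$, and therefore so does the unique solution of the recursion over it. Thus $S\in\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bottom}]
Let $T=\GB+\ETR$. By Lemma \ref{inner}, $L_\lambda$ has a $T$-realization. By the choice of $\lambda$, it has no transitive model of $T$ as an element. So Lemma \ref{tree} shows that $L_\lambda$ is countable and has a definable ill-founded class well-order $\Gamma$.

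(1) Theorem \ref{many} gives continuum many $T$-realizations of $L_\lambda$ with distinct truth hierarchies along $\Gamma$. By Lemma \ref{intersect}, each of them has a least $T$-realization below it. This smaller realization contains the definable class $\Gamma$, and so it contains the same truth hierarchy. We thus obtain continuum many minimal realizations of $L_\lambda$. They are minimal transitive models, since any transitive model of $T$ whose sets are contained in $L_\lambda$ has height $\lambda$ and so has exactly the sets $L_\lambda$.

Conversely, a minimal transitive model of $T$ has no transitive model of $T$ as an element. By Lemma \ref{tree} it has height $\lambda$, and by Lemma \ref{inner} its universe of sets is $L_\lambda$. It is countable by the L\"owenheim--Skolem theorem, so there are at most continuum many such models.

(2) Every transitive model of $T$ includes $L_\lambda$. Since $\Gamma$ is definable, Theorem \ref{core} says that the $T$-realizations of $L_\lambda$ intersect in the hyperelementary subsets of $(L_\lambda,\in)$. It remains to see that these belong to $\X$ for every transitive model $(M,\X)$ of $T$. If $M$ has height $\lambda$, this follows from Lemma \ref{inner}. Otherwise $L_\lambda\in M$, and $M$ computes least fixed points over $L_\lambda$ correctly. Each hyperelementary subset of $L_\lambda$ is then an element of $M$, and hence of $\X$.
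\end{proof}

\section{Minimal models of stronger theories}\label{minimal}

In this section we use descending sequences once more, this time to build a realization inside a given one. The argument is an overspill argument in the tradition of Friedman \cite{Fr73} and Quinsey \cite{Qu}.

\begin{theorem}\label{shrink}
Let $T$ be an r.e.\ extension of $\GBC+\CA+\CC$. Suppose that $M$ is countable and that $(M,\X)\models T$ is not a $\beta$-model. Then $M$ has a $T$-realization $\Y\subsetneq\X$.
\end{theorem}

\begin{proof}
Let $\Gamma\in\X$ be an ill-founded class well-order, and let $W$ be its well-founded part. We use the positions, challenges and answers of \S\ref{mlogic}. A class $A$ interprets each constant $C_k$ by $(A)_k$.

In $(M,\X)$, call a class a \emph{system} if it codes a family of triples $(a_i,p_i,A_i)$, indexed by a class $I$, such that the following hold for every $i\in I$:
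\begin{itemize}
\item $a_i\in\dom\Gamma$, $p_i$ is a position, and $A_i$ is a class under which all literals in $p_i$ are true;
\item for every $b<_\Gamma a_i$ and every challenge to $p_i$ there is $j\in I$ such that $a_j=b$, the position $p_j$ answers the challenge, and $(A_j)_k=(A_i)_k$ for all $k$ up to and including the length of $p_i$.
\end{itemize}
Being a system is an elementary property.

We claim that if $a\in W$ and $p$ is a genuine position whose sentences are true in $(M,\X)$ under $A\in\X$, then $(a,p,A)$ occurs in some system. The proof is by external induction on $a$. Let $n$ be the length of $p$. Since $(M,\X)\models T$, each challenge $c$ to $p$ has an answer $q$ that is true under some $B\in\X$ with $(B)_k=(A)_k$ for $k\le n$. By the induction hypothesis, for each $b<_\Gamma a$ the triple $(b,q,B)$ occurs in a system. So for every pair $(b,c)$ there is a system containing a triple that meets the second requirement for $(a,p,A)$, $b$ and $c$. By $\CC$, one class selects such a system for every pair. The disjoint union of the selected systems, with $(a,p,A)$ added, is a system. This proves the claim.

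Let $K$ be the collection of $a\in\dom\Gamma$ such that some system contains a triple $(a,p,A)$ with $p$ empty. It is $\Sigma^1_1$ definable, so it belongs to $\X$ by $\CA$. By the claim, $W\subseteq K$. Moreover $K\ne W$, since $\dom\Gamma\setminus W$ is nonempty and has no least element, and so is not in $\X$. Hence some $b_0\in K$ begins an infinite descending sequence $b_0>_\Gamma b_1>_\Gamma\cdots$.

Fix a system with an index $i_0$ such that $a_{i_0}=b_0$ and $p_{i_0}$ is empty. Going through our list of challenges, we choose indices $i_1,i_2,\ldots$ in this system by the second requirement, with $a_{i_n}=b_n$. The positions $p_{i_n}$ form a run. Since $p_{i_n}$ has length $n$, the class $Y_k=(A_{i_n})_k$ is the same for all $n\ge k$. These classes make every literal in the run true. By Lemma \ref{hintikka}, $\Y=\{Y_k\mid k\in\omega\}\subseteq\X$ is a $T$-realization of $M$.

Every $Y_k$ is a section of the single class $Z=\{((i,k),x)\mid i\in I,\ x\in(A_i)_k\}$, which belongs to $\X$. The class $\{x\mid x\notin(Z)_x\}$ is therefore in $\X\setminus\Y$.
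\end{proof}

$\KM$ does not prove class choice \cite{GHJ}. To treat $\KM$ itself we use the following theorem of Marek and Mostowski \cite{MM}; see also \cite{Wil,WilT}. If $(M,\X)\models\KM$, then there is $\Y\subseteq\X$ such that $(M,\Y)$ satisfies $\KM$ and the full class choice scheme.

\begin{proof}[Proof of Theorem \ref{km}]
Let $T$ be an r.e.\ extension of $\GBC+\CA+\CC$, and let $(M,\X)$ be a transitive model of $T$. If some transitive model of $T$ is an element of $M$, then it lies properly below $(M,\X)$. Otherwise Lemma \ref{tree} shows that $(M,\X)$ is not a $\beta$-model and that $M$ has countable height. Since $M$ satisfies choice, it is countable. Theorem \ref{shrink} then gives a transitive model of $T$ properly below $(M,\X)$.

A minimal transitive model of $\KM$ would satisfy class choice by the theorem of Marek and Mostowski. It would then be a minimal transitive model of $\KM$ with class choice, and we have just seen that there is none.
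\end{proof}

\begin{remark}
Theorem \ref{shrink} does not extend to $\beta$-models. A realization contained in a $\beta$-model is again a $\beta$-model. So the minimum $\beta$-model of $\KM$ (see \cite{MM,Wil}) is a minimal $\KM$-realization of its universe of sets. The transitive models below it have smaller height.
\end{remark}

Passing to a realization with class choice need not preserve an arbitrary extension of $\KM$. Thus our argument leaves the following open.

\begin{question}
Is there an r.e.\ extension of $\KM$ with a minimal transitive model? By Theorem \ref{km}, $\CC$ would have to fail in such a model.
\end{question}

\begin{thebibliography}{99}

\bibitem{EP} H.~B. Enderton and H.~Putnam, \emph{A note on the hyperarithmetical hierarchy}, J. Symbolic Logic 35 (1970), 429--430.

\bibitem{Fr73} H.~Friedman, \emph{Countable models of set theories}, Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973, 539--573.

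\bibitem{Fr76} H.~Friedman, \emph{Uniformly defined descending sequences of degrees}, J. Symbolic Logic 41 (1976), 363--367.

\bibitem{Fuj} K.~Fujimoto, \emph{Classes and truths in set theory}, Ann. Pure Appl. Logic 163 (2012), 1484--1523.

\bibitem{GKT} R.~O. Gandy, G.~Kreisel and W.~W. Tait, \emph{Set existence}, Bull. Acad. Polon. Sci. 8 (1960), 577--582.

\bibitem{GH} V.~Gitman and J.~D. Hamkins, \emph{Open determinacy for class games}, Foundations of Mathematics, Contemp. Math. 690, Amer. Math. Soc., 2017, 121--143.

\bibitem{GHJ} V.~Gitman, J.~D. Hamkins and T.~A. Johnstone, \emph{Class choice and the surprising weakness of Kelley--Morse set theory}, arXiv:2601.23165.

\bibitem{Kra} S.~Krajewski, \emph{Mutually inconsistent satisfaction classes}, Bull. Acad. Polon. Sci. 22 (1974), 983--987.

\bibitem{LW} P.~Lutz and J.~Walsh, \emph{Incompleteness and jump hierarchies}, Proc. Amer. Math. Soc. 148 (2020), 4997--5006.

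\bibitem{MM} W.~Marek and A.~Mostowski, \emph{On extendability of models of ZF set theory to the models of Kelley--Morse theory of classes}, ISILC Logic Conference, Lecture Notes in Math. 499, Springer, 1975, 460--542.

\bibitem{Mos} Y.~N. Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{PW} F.~Pakhomov and J.~Walsh, \emph{Reflection ranks and ordinal analysis}, J. Symbolic Logic 86 (2021), 1350--1384.

\bibitem{Qu} J.~E. Quinsey, \emph{Some problems in logic: applications of Kripke's notion of fulfilment}, D.Phil. thesis, Oxford, 1980.

\bibitem{Ros} J.~B. Rosser, \emph{Extensions of some theorems of G\"odel and Church}, J. Symbolic Logic 1 (1936), 87--91.

\bibitem{Sim} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{St} J.~Steel, \emph{Descending sequences of degrees}, J. Symbolic Logic 40 (1975), 59--61.

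\bibitem{SY} Y.~Suzuki and K.~Yokoyama, \emph{On some generalizations of G\"odel's second incompleteness theorem}, arXiv:2606.29802.

\bibitem{Wil} K.~J. Williams, \emph{Minimum models of second-order set theories}, J. Symbolic Logic 84 (2019), 589--620.

\bibitem{WilT} K.~J. Williams, \emph{The structure of models of second-order set theories}, Ph.D. thesis, City University of New York, 2018.

\end{thebibliography}

\end{document}
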